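# A short proof of the persistence theorem for critical cluster cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchner proved that a critical cluster cascade persists if and only if its infinite Palm tree is locally finite, and that the limit then has full intensity. We give a short, self-contained proof. In a bounded window, the cascade is a Poisson sum of Palm trees, each kept with probability one over its mass in the window. The Palm trees increase, so this sum is eventually constant. This gives both the limit and its intensity. The proof needs no variance assumption and gives convergence in total variation on bounded sets.

## 1. Setting and result

For a measure $m$, write $\|m\|$ for its total mass, $m|_B$ for its restriction to $B$, and $\theta_xm=m(\cdot-x)$. Sums over the points of a counting measure count multiplicities. We write $|B|$ for Lebesgue measure and $B_r$ for the open ball of radius $r$ about $0\in\mathbb R^d$.

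Let $\chi$ be a point process on $\mathbb R^d$ with $\mathbb E\|\chi\|=1$. Start a branching random walk with one particle at $0$. Each particle has children displaced from it by an independent copy of $\chi$. Let $C_n$ be the point process of all particles in generations $0,\dots,n$, so that $\mathbb E\|C_n\|=n+1$.

Fix $c>0$. The *critical cluster cascade* is the sequence $(\xi_n)$, where $\xi_n$ is the superposition of independent copies of $C_n$ rooted at the points of a Poisson process of intensity $c/(n+1)$. Let $\kappa_n^r$ be the number of these copies that hit $B_r$.

The *Palm version* $\eta_n$ of $C_n$ is defined by
$$
\mathbb E f(\eta_n)=\frac1{n+1}\,\mathbb E\sum_{x\in C_n}f(\theta_{-x}C_n),\qquad f\ge0\text{ measurable}.\tag{1}
$$
It is finite and has a point at $0$. The *infinite Palm tree* $\eta_\infty$ is the limit of a nondecreasing coupling of the $\eta_n$; we construct such a coupling below. The law of $\eta_\infty$ does not depend on the coupling, since its finite-dimensional distributions are the limits of those of $\eta_n$.

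**Theorem.** *Assume only that $\mathbb E\|\chi\|=1$. Then the infinite Palm tree exists. With $q=\mathbb P(\eta_\infty\text{ is locally finite})$, the following hold.*

(a) *$q\in\{0,1\}$.*

(b) *There is a point process $\xi_\infty$ such that, for every bounded Borel set $B$, the law of $\xi_n|_B$ converges in total variation to that of $\xi_\infty|_B$. In particular, $\xi_n\to\xi_\infty$ weakly.*

(c) *For every bounded Borel set $B$ and every $r>0$,*
$$
\mathbb E\,\xi_\infty(B)=cq|B|\qquad\text{and}\qquad \mathbb P\big(\eta_\infty(B_r)<\infty\big)=q.
$$

This contains the main theorem of [K].

**Corollary** (Kirchner's persistence theorem). *Consider the statements*

(i) $\ \mathbb P(\xi_\infty(B_r)>0)=\lim_n\mathbb P(\kappa_n^r>0)>0$;

(ii) $\ \mathbb P(\eta_\infty(B_r)<\infty)=1$;

(iii) $\ \mathbb E\,\xi_\infty(B_r)=\lim_n\mathbb E\,\xi_n(B_r)=c|B_r|$.

*The six conditions obtained by requiring one of these for all $r>0$, or for some $r>0$, are equivalent. They are also equivalent to uniform integrability of $(\xi_n(B))_n$ for all bounded Borel sets $B$.*

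*Proof.* The equality in (i) always holds by (b), because $\{\kappa_n^r>0\}=\{\xi_n(B_r)>0\}$. Also $\mathbb E\,\xi_n(B)=c|B|$ for all finite $n$. Hence, by (a) and (c), each of (i), (ii), (iii) for any given $r$ is equivalent to $q=1$. Finally, nonnegative integrable variables that converge in law to an integrable limit are uniformly integrable if and only if their means converge to its mean. So the last condition is also equivalent to $q=1$. ∎

### Previous work and what is new

Kirchner [K, Theorem 3] proved the Corollary for $\chi$ simple, without fixed atoms, and with $\operatorname{Var}\|\chi\|<\infty$. He writes $\overline\chi_n,\overline\xi_n,\overline\eta_n$ for our $C_n,\xi_n,\eta_n$. He indexes offspring clusters by position, and his first two assumptions ensure that distinct particles receive independent clusters, as they do here by definition. His proof adapts the truncation method for stability of critical cluster fields in [Ka17, Chapter 13]. I know of no other proof.

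The tree in Section 2 is not new. It is the tree of [K, Proposition 1], and it is a form of Kallenberg's backward tree [Ka77]; see also [GW], [A91] and [LPP]. For walks on $\mathbb Z^d$ indexed by such trees, recurrence and transience are studied in [LL] and [Au]. Correcting a size bias by dividing by the size is also classical, as in Aldous's harmonic mean formula [A89].

What is new is the argument of Sections 3 and 4. It uses this correction to realize all the $\xi_n|_B$ from one finite family of growing trees. This replaces the hitting estimates, the truncation and the uniform integrability argument of [K]. It also gives total variation convergence and removes the extra assumptions on $\chi$.

No result of [K] is used. The proof of the Theorem relies on the following textbook facts:

- the marking and mapping theorems for Poisson processes;
- Kolmogorov's extension theorem and zero–one law;
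- almost sure finiteness of a Galton–Watson tree whose offspring number has mean one and is not constant.

## 2. The Palm tree

**Lemma 1.** *The $\eta_n$ can be coupled so that $\eta_n\uparrow\eta_\infty$. Moreover, $q\in\{0,1\}$.*

*Proof.* **Construction.** Record each particle as a point (position, generation) of the group $\mathbb R^d\times\mathbb Z$. The whole branching random walk is then a point process
$$
T=\delta_0+\sum_{i=1}^N\theta_{y_i}T_i .
$$
Here $y_1,\dots,y_N\in\mathbb R^d\times\{1\}$ are the children of the root, and $T_1,T_2,\dots$ are i.i.d. copies of $T$, independent of these children. Let $R_i=\delta_0+\sum_{j\le N,\,j\ne i}\theta_{y_j}T_j$ be the tree with its $i$-th branch removed. Since $\mathbb EN=1$, the formula
$$
\mathbb E\,g(X,W)=\mathbb E\sum_{i=1}^N g(y_i,R_i)\tag{2}
$$
defines the law of a random pair $(X,W)$. Take i.i.d. copies $(X_k,W_k)_{k\ge1}$, independent of $T$, and put
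$$
S_l=X_1+\dots+X_l,\qquad H_l=T+\sum_{k=1}^l\theta_{-S_k}W_k .
$$

We claim that $H_l$ is the tree seen from a particle of generation $l$. That is, writing $T(l)$ for generation $l$ of $T$,
$$
\mathbb E\sum_{z\in T(l)}F(z,\theta_{-z}T)=\mathbb E\,F(S_l,H_l),\qquad F\ge0\text{ measurable}.\tag{3}
$$
This is trivial for $l=0$. For $l+1$, the left side is
$$
\mathbb E\sum_{i=1}^N\ \sum_{z\in T_i(l)}F\big(z+y_i,\ \theta_{-z}T_i+\theta_{-z-y_i}R_i\big).
$$
In the $i$-th term, condition on the children of the root and on $(T_j)_{j\neq i}$, and apply the induction hypothesis to $T_i$. The result is the right side of (2) with
$$
g(y,w)=\mathbb E\,F(S_l+y,\ H_l+\theta_{-S_l-y}w).
$$
It therefore equals $\mathbb E\,g(X_{l+1},W_{l+1})=\mathbb E\,F(S_{l+1},H_{l+1})$. This proves (3).

**Coupling.** For a measure $m$ on $\mathbb R^d\times\mathbb Z$, define measures on $\mathbb R^d$ by
$$
[m]=m(\cdot\times\mathbb Z),\qquad [m]_j=m(\cdot\times(-\infty,j]).
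$$
If $z=(x,l)$, then $\theta_{-x}C_n=[\theta_{-z}T]_{n-l}$. So by (1) and (3), $\eta_n$ has the law of $[H_l]_{n-l}$ with $l$ chosen independently and uniformly from $\{0,\dots,n\}$. We may therefore take
$$
\eta_n=[H_{L_n}]_{n-L_n},\qquad L_n=\lfloor (n+1)U\rfloor,
$$
where $U$ is an independent uniform variable on $(0,1)$. Both $L_n$ and $n-L_n$ are nondecreasing and tend to infinity. Hence
$$
\eta_n\uparrow\eta_\infty=[T]+\eta^-,\qquad\text{where}\quad \eta^-=\sum_{k\ge1}[\theta_{-S_k}W_k].
$$

**Zero–one law.** If $N$ is not a.s. equal to $1$, then $T$ is a.s. finite, and so is $W$ by (2). If $N=1$ a.s., then $W=\delta_0$. In both cases every $W_k$ is a.s. finite.

Local finiteness is unaffected by translation and by deleting finitely many points. So for each $j$, the measure $\eta^-$ is locally finite if and only if $\sum_{k>j}[\theta_{S_j-S_k}W_k]$ is. The latter depends only on $(X_k,W_k)_{k>j}$. By Kolmogorov's zero–one law, $a=\mathbb P(\eta^-\text{ is locally finite})$ is $0$ or $1$.

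In the first case $[T]$ is finite, so $q=a$. In the second case $[T]$ counts the positions of a single random walk, and is an independent reflected copy of $\delta_0+\eta^-$. Then $q=a^2$. ∎

## 3. The cascade in a window

Fix a bounded Borel set $B$. Let $x_1,\dots,x_M$ be a Poisson process of intensity $c$ on $B$. Mark each $x_i$ with a copy $(\eta_n^i)_{n\le\infty}$ of the increasing sequence from Lemma 1 and with a uniform variable $V_i$ on $(0,1)$, all independently. For $n\le\infty$, put
$$
Z_n^i=(\theta_{x_i}\eta_n^i)|_B,\qquad 
\zeta_n=\sum_{i\le M:\ V_i\|Z_n^i\|\le1}Z_n^i .\tag{4}
$$
Since $Z_n^i$ has a point at $x_i$, we have $\|Z_n^i\|\ge1$. So $Z_n^i$ is kept in (4) with conditional probability $1/\|Z_n^i\|$, where $1/\infty=0$.

**Lemma 2.** *For every finite $n$, $\zeta_n$ has the same law as $\xi_n|_B$.*

*Proof.* By the marking and mapping theorems, each is the sum of the points of a Poisson process on the space of nonzero finite counting measures on $B$. For $\xi_n|_B$, these points are the restrictions of the clusters that hit $B$. For $\zeta_n$, they are the kept $Z_n^i$. It suffices to show that the two intensity measures agree.

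Let $F\ge0$ be measurable with $F(0)=0$. Put $F^*(m)=F(m)/\|m\|$ and $F^*(0)=0$. We share the value of $F$ equally among the points in $B$, substitute $x=y+z$, and apply (1):
$$
\begin{aligned}
\frac c{n+1}\int_{\mathbb R^d}\mathbb E\,F\big((\theta_yC_n)|_B\big)\,dy
&=\frac c{n+1}\,\mathbb E\sum_{z\in C_n}\int_{\mathbb R^d}1_B(y+z)\,F^*\big((\theta_yC_n)|_B\big)\,dy\\
&=\frac c{n+1}\int_B\mathbb E\sum_{z\in C_n}F^*\big((\theta_x\theta_{-z}C_n)|_B\big)\,dx\\
&=c\int_B\mathbb E\,F^*\big((\theta_x\eta_n)|_B\big)\,dx .
\end{aligned}
$$
The first and last expressions are the integrals of $F$ against the two intensity measures. ∎

## 4. Proof of the Theorem

Lemma 1 gives the existence of $\eta_\infty$ and part (a).

**Part (b).** For each $i$ we have $Z_n^i\uparrow Z_\infty^i$. There are two possibilities.

- If $V_i\|Z_\infty^i\|\le1$, then term $i$ of (4) is always kept. Also $Z_\infty^i$ has finitely many points, so $Z_n^i=Z_\infty^i$ for all large $n$.
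- If $V_i\|Z_\infty^i\|>1$, then term $i$ is dropped for all large $n$, including $n=\infty$.

Since $M$ is finite, almost surely $\zeta_n=\zeta_\infty$ for all large $n$. Thus $\mathbb P(\zeta_n\ne\zeta_\infty)\to0$. By Lemma 2, the law of $\xi_n|_B$ converges in total variation to the law $Q_B$ of the finite point process $\zeta_\infty$.

The laws $Q_B$ are consistent under restriction, because they are total variation limits of consistent laws. Kolmogorov's extension theorem, applied along the balls $B_1\subset B_2\subset\cdots$, gives a point process $\xi_\infty$ with $\xi_\infty|_B\sim Q_B$ for every bounded Borel set $B$.

**Part (c).** Write
$$
I(B)=\mathbb E\,\xi_\infty(B),\qquad p(B)=\mathbb P(\eta_\infty(B)<\infty).
$$
The function $p$ is nonincreasing in $B$, and $p(B)\ge q$ for bounded $B$.

In $\zeta_\infty$, a term of finite mass $k$ is kept with probability $1/k$, so it contributes mean mass $1$. A term of infinite mass is never kept. Therefore
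$$
I(B)=c\int_Bp(B-x)\,dx .\tag{5}
$$
In particular, $cq|B|\le I(B)<\infty$.

For the reverse of the first inequality, take $R$ with $B\subset B_R$, and put $D=B_R\setminus B$. Since $I$ is additive and $p(D-x)\ge p(B_R-x)$, formula (5) gives
$$
I(B)=I(B_R)-I(D)\le c\int_Bp(B_R-x)\,dx .
$$
As $R\to\infty$, we have $p(B_R-x)\downarrow q$ for every $x$. Hence $I(B)=cq|B|$.

Finally, take $B=B_{r/2}$. Then $B-x\subset B_r$ for all $x\in B$, so (5) gives
$$
cq|B|=I(B)\ge c\,p(B_r)\,|B|.
$$
Thus $p(B_r)\le q$, and so $p(B_r)=q$. ∎

## 5. Remarks

**Hitting numbers.** Taking $F(m)=1\{m\ne0\}$ in the proof of Lemma 2 gives
$$
\mathbb E\,\kappa_n^r=c\int_{B_r}\mathbb E\,\frac1{\eta_n(B_r-x)}\,dx\ \ \Big\downarrow\ \ p_r:=c\int_{B_r}\mathbb E\,\frac1{\eta_\infty(B_r-x)}\,dx ,
$$
and hence $\mathbb P(\xi_\infty(B_r)=0)=e^{-p_r}$. The monotonicity of $\mathbb E\,\kappa_n^r$ is an input to the proof in [K], where it has a separate proof in the appendix. Here it is a by-product, and the limit is explicit.

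**Where branching is used.** Parts (b) and (c) use only (1) and the existence of a nondecreasing coupling. With $n+1$ replaced by $\mathbb E\|C_n\|\in(0,\infty)$, they hold for any sequence of stationary Poisson cluster processes of intensity $c$ whose Palm clusters admit such a coupling. Branching is used only in Lemma 1.

**Comparison with the original proof.** The numbering is that of the arXiv version of [K].

| Step in [K] | Here |
|---|---|
| Estimates on $\kappa_n^r$, and the weak limit via void probabilities (Lemmas 1–2, Theorems 1–2) | The finite sum (4) is eventually constant |
| Forward and backward steps driven by a Markov chain, then a second construction of the limit (Lemma 3, Proposition 1) | One induction (3) and one uniform variable |
| Hewitt–Savage law for each ball (Proposition 2) | Kolmogorov's law for local finiteness |
| Truncated clusters, a double limit, Fatou's lemma and uniform integrability (Lemma 4, proof of Theorem 3) | The identity (5) and additivity |
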